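# The noncommutative Noether problem for complex reflection groups: a proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eshmatov, Futorny, Ovsienko and Schwarz proved that the invariants of the Weyl field $F_n$ under a finite complex reflection group form a skew field isomorphic to $F_n$. We give a one-page proof, carried out inside $F_n$. Apart from the defining properties of $F_n$, it uses only linear algebra and Chevalley's theorem on polynomial invariants, of which we also include a short proof. The same argument gives their theorem for tori. It also shows, over any field, that a positive answer to Noether's problem implies a positive answer to its noncommutative analogue.

## 1. Introduction

Let $A_n$ be the Weyl algebra over $\mathbb C$, with generators $x_1,\dots,x_n,\partial_1,\dots,\partial_n$ and relations
$$[x_i,x_j]=[\partial_i,\partial_j]=0,\qquad [\partial_i,x_j]=\delta_{ij}.$$
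It is a Noetherian domain, so it has a skew field of fractions $F_n$, and every embedding of $A_n$ in a skew field extends to $F_n$ [MR, Chapters 1–2]. The algebra $A_n$ is simple, because repeated commutators with the generators turn any nonzero element into a nonzero constant.

A subgroup of $\mathrm{GL}_n(\mathbb C)$ acts on polynomials, hence by conjugation on the differential operators $A_n$, and hence on $F_n$. A *finite complex reflection group* is a finite subgroup generated by reflections, that is, by non-identity elements fixing a hyperplane pointwise.

**Theorem 1** ([EFOS, Theorem 2]). *If $W\subset \mathrm{GL}_n(\mathbb C)$ is a finite complex reflection group, then $F_n^W\cong F_n$ as $\mathbb C$-algebras.*

### Previous results and proofs

Alev and Dumas [AD] asked for which finite linear groups $G$ one has $F_n^G\cong F_n$. They proved it for $n\le2$ and for sums of one-dimensional representations. Futorny, Molev and Ovsienko [FMO] proved it for the symmetric group. Tikaradze [Ti] showed that it fails for some groups.

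The proofs of Theorem 1 that I know all use Chevalley's theorem, together with the following tools.

* The proof in [EFOS] removes the reflecting hyperplanes and uses Steinberg's theorem to see that $W$ acts freely on the complement $X$. It then applies the Cannings–Holland isomorphism $\mathcal D(X)^W\cong\mathcal D(X/W)$ of rings of differential operators [CH].
* Futorny and Schwarz [FS] extended the theorem to all finite linear groups with a rational field of invariants, in characteristic zero. They give three proofs. The first rests on a lemma of Levasseur and Stafford [LS] about subalgebras of the differential operators on a field, and the second on [CH]. The third, for reflection groups, constructs explicit generators by inverting a Jacobian matrix. It uses a reduction to irreducible groups, a theorem of Knop, and the simplicity of fixed rings of outer actions.
* Schwarz [Sch] treated nonlinear actions and prime characteristic over algebraically closed fields, again through differential operators on the quotient by a free action.

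These proofs share one plan. They identify a localized ring of invariant operators with the ring of differential operators on a quotient. They then return to skew fields by Faith's theorem [Fa], which says that $\operatorname{Frac}(A)^G=\operatorname{Frac}(A^G)$ for an Ore domain $A$ and a finite group $G$.

### What is new

The contribution of this paper is the proof. We use the same generators as [FS, §6]. Their relations and invariance come from the standard uniqueness of extensions of derivations to a separable field extension, which is used for the same purpose in [KN, §3.3].

The new step is a direct proof that these elements generate all of $F_n^W$. If $E$ is the skew field they generate, we show that
$$F_n=\mathbb C(x_1,\dots,x_n)\cdot E,$$
because an injective endomorphism of a finite-dimensional vector space is surjective. Averaging over $W$ then gives $F_n^W=E$.

This replaces both halves of the earlier plan. We need no quotient variety, no theory of differential operators on varieties, and no theorem on noncommutative fixed rings, including Faith's. The ring $A_n^W$ never appears.

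Section 2 proves Theorem 1. Section 3 proves Chevalley's theorem, so that the argument is self-contained. Section 4 gives the extensions.

## 2. Proof of Theorem 1

Write $F=F_n$, and consider inside $F$
$$K=\mathbb C(x_1,\dots,x_n),\qquad T=K\partial_1\oplus\dots\oplus K\partial_n .$$
Each $D=\sum a_i\partial_i\in T$ defines a derivation of $K$ by
$$D(a):=[D,a]=\sum_i a_i\,\frac{\partial a}{\partial x_i},$$
and $a_i=D(x_i)$. The space $T$ is closed under commutators, and $W$ preserves both $K$ and $T$.

By Chevalley's theorem (Section 3), $K^W=\mathbb C(f_1,\dots,f_n)$ for some $f_1,\dots,f_n$. Each $x_i$ is a simple root of
$$q_i(t)=\prod_{b\in Wx_i}(t-b)\in K^W[t].$$
In particular, $K$ is finite-dimensional over $K^W$.

**Step 1: a copy $E$ of $F_n$ inside $F^W$.** Consider the $K$-linear map
$$T\to K^n,\qquad D\mapsto (D(f_1),\dots,D(f_n)). \tag{1}$$
If $D$ is in its kernel, then $D$ kills $K^W$. Hence $0=D(q_i(x_i))=q_i'(x_i)D(x_i)$ for every $i$, and $D=0$. So (1) is injective, and therefore bijective. Thus $T$ has a $K$-basis $D_1,\dots,D_n$ with
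$$[D_i,f_j]=\delta_{ij}.$$

The elements $[D_i,D_j]$ and $w(D_i)-D_i$, for $w\in W$, lie in $T$ and commute with every $f_l$. For the first this is the Jacobi identity, and for the second it follows from $[w(D_i),f_l]=w([D_i,f_l])=\delta_{il}$. Since (1) is injective, both are zero.

Therefore $x_i\mapsto f_i,\ \partial_i\mapsto D_i$ defines a homomorphism $A_n\to F^W$. It is injective because $A_n$ is simple. So it extends to an isomorphism of $F_n$ onto a skew subfield $E\subseteq F^W$, and $E$ contains $K^W$ and all the $D_i$.

**Step 2: $F=KE$.** Let $M=KE$ be the set of finite sums of products $ae$ with $a\in K$ and $e\in E$. It is a right vector space over $E$. It is finite-dimensional, since it is spanned by any basis of $K$ over $K^W\subseteq E$. Consider the subring
$$L=\{u\in F: uM\subseteq M\}.$$
Clearly $K\subseteq L$. Also $D_i\in L$, because
$$D_i\,ae=a\,(D_ie)+D_i(a)\,e\in M .$$
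Hence $L$ contains $T=\sum KD_i$, and so it contains $A_n$.

If $0\ne u\in L$, then left multiplication by $u$ is an injective endomorphism of the finite-dimensional right $E$-space $M$. So $uM=M$, and $u^{-1}\in L$. Thus $L$ is a skew subfield containing $A_n$, which means that $L=F$. Since $1\in M$, we get $M=F$.

**Step 3: averaging.** Put $\rho=|W|^{-1}\sum_{w\in W}w$, and let $u\in F^W$. By Step 2, $u=\sum a_je_j$ with $a_j\in K$ and $e_j\in E$. The $e_j$ are invariant and $\rho(a_j)\in K^W\subseteq E$, so
$$u=\rho(u)=\sum_j\rho(a_j)\,e_j\in E .$$
Hence $F^W=E\cong F_n$. ∎

## 3. Chevalley's theorem

The following classical result is due to Shephard and Todd [ST] and Chevalley [Ch]. The proof is Chevalley's argument, shortened by taking the coefficient of a single monomial in place of his second choice of minimal generators.

**Proposition.** *Let $W\subset\mathrm{GL}_n(\mathbb C)$ be a finite complex reflection group, and let $S=\mathbb C[x_1,\dots,x_n]$. There are $f_1,\dots,f_n$ with $S^W=\mathbb C[f_1,\dots,f_n]$ and $K^W=\mathbb C(f_1,\dots,f_n)$.*

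*Proof.* Let $I\subset S$ be the ideal generated by the homogeneous invariants of positive degree. By Hilbert's basis theorem, finitely many of them generate $I$. Choose such generators $f_1,\dots,f_r$, of degrees $d_1,\dots,d_r$, with $r$ minimal.

A homogeneous invariant of positive degree can be written as $\sum p_jf_j$ with the $p_j$ homogeneous of smaller degree. By averaging, it also equals $\sum\rho(p_j)f_j$. Induction on the degree gives $S^W=\mathbb C[f_1,\dots,f_r]$.

Any fraction can be given an invariant denominator, by multiplying by the conjugates of its denominator. So $K^W=\mathbb C(f_1,\dots,f_r)$. Since $K$ is algebraic over $K^W$, we will have $r=n$ once the $f_j$ are shown to be algebraically independent.

Suppose they are not. Give the variable $y_j$ weight $d_j$, and let $P(y_1,\dots,y_r)\neq0$ be weighted homogeneous, of least weight $N$, with $P(f_1,\dots,f_r)=0$. The invariants
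$$a_j=\frac{\partial P}{\partial y_j}(f_1,\dots,f_r)$$
are homogeneous of degree $N-d_j$. They are not all zero, by the minimality of $N$. Renumber so that $a_1\ne0$, and $d_j\le d_1$ whenever $a_j\neq0$. Fix a monomial in the $x_i$ that occurs in $a_1$, and let $c_j\in\mathbb C$ be its coefficient in $a_j$. Then $c_1\ne0$, and $c_j=0$ unless $d_j=d_1$.

**Claim.** *Let $m\le d_1$, and suppose that $\sum a_jp_j=0$, where $p_j\in S$ is homogeneous of degree $d_j-m$ (so $p_j=0$ if $d_j<m$). Then $p=\sum c_jp_j$ lies in $I$.*

The polynomial $p$ is homogeneous of degree $d_1-m$, and we use induction on this number. If it is $0$, then $p_j$ is constant whenever $a_j\ne0$. So $p$ is the coefficient of the fixed monomial in $\sum a_jp_j$, and $p=0$.

Now suppose $d_1-m>0$. Let $s\in W$ be a reflection, and let $\alpha$ be a linear form defining its hyperplane. For $q\in S$, the polynomial $q-s(q)$ vanishes on that hyperplane. So $\Delta q=(q-s(q))/\alpha$ defines an $S^W$-linear map $S\to S$ that lowers degrees by one. Then $\sum a_j\,\Delta p_j=0$, and by induction $\Delta p\in I$. Thus $s(p)\equiv p \pmod I$. The ideal $I$ is $W$-stable and the reflections generate $W$, so $p\equiv\rho(p)\pmod I$. Finally $\rho(p)\in I$, as it is a homogeneous invariant of positive degree. This proves the claim.

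Differentiating $P(f_1,\dots,f_r)=0$ gives $\sum_j a_j\,\partial f_j/\partial x_i=0$. Put $h=\sum c_jf_j$. By the claim with $m=1$, each $\partial h/\partial x_i$ lies in $I$. Being homogeneous of degree $d_1-1$, it lies in the ideal $(f_2,\dots,f_r)$. By Euler's identity, so does $d_1h=\sum_i x_i\,\partial h/\partial x_i$. Since $c_1\ne0$, we get $f_1\in(f_2,\dots,f_r)$, contradicting the minimality of $r$. ∎

## 4. Other groups and fields

Section 2 used the reflections only through the equality $K^W=\mathbb C(f_1,\dots,f_n)$. It used the linearity of the action only to know that $K$ and $T$ are preserved. It therefore proves more.

Let $k$ be any field. Let $F=F_n(k)$ be the skew field of fractions of the Weyl algebra $A_n(k)$, defined by the same relations. Put $K=k(x_1,\dots,x_n)$, and identify $T=\bigoplus K\partial_i\subset F$ with $\operatorname{Der}_kK$.

The subring $K[\partial]=\bigoplus_\beta K\partial^\beta$ of $F$ is generated over $K$ by the $\partial_i$, with defining relations $[\partial_i,\partial_j]=0$ and $[\partial_i,a]=\partial a/\partial x_i$. For $g\in\operatorname{Aut}_kK$, the substitution $a\mapsto g(a)$, $\partial_i\mapsto g\partial_ig^{-1}\in T$ respects these relations. This gives the natural action of $\operatorname{Aut}_kK$ on $F$, and it preserves $K$ and $T$.

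**Theorem 2.** *Let $k$ be any field, and let $G\subset\operatorname{Aut}_kK$ be a finite group with $K^G=k(f_1,\dots,f_n)$. Then $F_n(k)^G\cong F_n(k)$.*

*Proof.* In characteristic zero, Section 2 applies word for word. In prime characteristic, two points change.

First, $A_n(k)$ is not simple, so we check directly that the homomorphism in Step 1 is injective. For the order filtration, the associated graded ring of $K[\partial]$ is a polynomial ring in $n$ variables over $K$. The symbols of the $D_i$ form a basis of its linear forms. Hence the monomials $D^\beta$ are left linearly independent over $K$. The $f_i$ are algebraically independent, since $K^G$ has transcendence degree $n$. So the images $f^\alpha D^\beta$ of the basis elements $x^\alpha\partial^\beta$ are linearly independent over $k$.

Second, $|G|$ may be zero in $k$. Since $K/K^G$ is Galois, there is $c\in K$ with $\sum_g g(c)=1$. In Step 3, use $\rho(u)=\sum_g g(cu)$. This map is the identity on $F^G$, is right $E$-linear, and sends $K$ into $K^G$. These are the only properties used there. ∎

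For linear actions in characteristic zero, Theorem 2 is [FS, Theorem 1.1]. For algebraically closed $k$, it is proved in [Sch] in characteristic zero, and for automorphisms of polynomial or Laurent polynomial rings in prime characteristic.

The second main theorem of [EFOS] concerns the classical groups acting on the torus $X=(\mathbb C^\times)^n$. The symmetric group permutes the coordinates. In type $\mathsf B_n$ one adds the inversions $x_i\mapsto-x_i^{-1}$. In type $\mathsf D_n$ one adds products of an even number of the inversions $x_i\mapsto x_i^{-1}$.

**Corollary** ([EFOS, Theorem 3]). *For each of these groups $W$, one has $(\operatorname{Frac}\mathcal D(X))^W\cong F_n$.*

*Proof.* The ring $\mathcal D(X)=A_n[x_1^{-1},\dots,x_n^{-1}]$ has skew field of fractions $F_n$. Let $\gamma=\sqrt{-1}$ in type $\mathsf B_n$, and $\gamma=1$ otherwise. Put
$$y_i=\frac{x_i-\gamma}{x_i+\gamma}.$$
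Then $K=\mathbb C(y_1,\dots,y_n)$, and the inversion $x_i\mapsto\gamma^2/x_i$ sends $y_i$ to $-y_i$. So $W$ acts on the $y_i$ by its usual linear action as a reflection group. Apply the Proposition and Theorem 2. ∎

## References

Section and theorem numbers refer to the arXiv versions where these are listed.

[AD] J. Alev and F. Dumas, *Opérateurs différentiels invariants et problème de Noether*, in: Studies in Lie Theory, Progr. Math. 243, Birkhäuser, 2006.

[CH] R. Cannings and M. P. Holland, *Differential operators on varieties with a quotient subvariety*, J. Algebra 170 (1994), 735–753.

[Ch] C. Chevalley, *Invariants of finite groups generated by reflections*, Amer. J. Math. 77 (1955), 778–782.

[EFOS] F. Eshmatov, V. Futorny, S. Ovsienko and J. F. Schwarz, *Noncommutative Noether's problem for complex reflection groups*, Proc. Amer. Math. Soc. 145 (2017), 5043–5052; arXiv:1505.05626.

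[Fa] C. Faith, *Galois subrings of Ore domains are Ore domains*, Bull. Amer. Math. Soc. 78 (1972), 1077–1080.

[FMO] V. Futorny, A. Molev and S. Ovsienko, *The Gelfand–Kirillov conjecture and Gelfand–Tsetlin modules for finite W-algebras*, Adv. Math. 223 (2010), 773–796; arXiv:0801.0903.

[FS] V. Futorny and J. Schwarz, *Noncommutative Noether's problem vs classic Noether's problem*, Math. Z. 295 (2020), 1323–1335; arXiv:1805.01809.

[KN] J. Kaboré and I. Nonkané, *A uniform decomposition theorem for invariant differential operators on imprimitive complex reflection groups G(r,p,n)*, arXiv:2608.01474.

[LS] T. Levasseur and J. T. Stafford, *Invariant differential operators and an homomorphism of Harish-Chandra*, J. Amer. Math. Soc. 8 (1995), 365–372.

[MR] J. C. McConnell and J. C. Robson, *Noncommutative Noetherian Rings*, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

[Sch] J. Schwarz, *Generalizations of noncommutative Noether's problem*, arXiv:2405.03812.

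[ST] G. C. Shephard and J. A. Todd, *Finite unitary reflection groups*, Canad. J. Math. 6 (1954), 274–304.

[Ti] A. Tikaradze, *The noncommutative Noether's problem is almost equivalent to the classical Noether's problem*, arXiv:2104.08674.
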